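# Faster algorithms for plane strong connectivity augmentation, and hardness with digons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessy, Gonçalves, Reinald and Thilikos solve Plane Strong Connectivity Augmentation in time $2^{O(k)}n^{O(1)}$. We give a deterministic algorithm running in time $(1+\varepsilon)^k n^{O_\varepsilon(1)}$ for every $\varepsilon>0$, and in time $2^{o(k)}$ whenever $k=\omega(\log n)$. For the variant allowing digons we obtain $2^{O(\sqrt k\log k)}n^{O(1)}$. That variant was conjectured to be polynomial. We show that it is NP-complete, and that under ETH our exponent for it is optimal up to the factor $\log k$.

## 1. Introduction

In Plane Strong Connectivity Augmentation (PSCA), the input is a connected plane oriented graph $D$ on $n$ vertices and an integer $k$. The task is to add at most $k$ arcs, keeping the embedding, so that the result is plane, oriented and strongly connected. In Directed-PSCA, both the input and the result may contain digons.

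**Previous results.** Bessy, Gonçalves, Reinald and Thilikos [1] solve both problems in time $2^{O(k)}n^{O(1)}$. Their ICALP 2026 version states the bound $2^{O(k)}n^2\log n$ for PSCA. They prove that PSCA is NP-hard and has no $2^{o(\sqrt n)}$ algorithm under the Exponential Time Hypothesis (ETH). They conjecture that Directed-PSCA is polynomial (Conjecture 3 of the arXiv version).

Koana and Kumabe [2] have since given a $4^kn^{O(1)}$ algorithm and a polynomial kernel for augmentation from a prescribed set of arcs. Their problem does not forbid crossings. To our knowledge, $2^{O(k)}$ remains the best known dependence on $k$ for both plane problems.

**New results.** Let $\beta$ be the number of *blocked* faces of $D$, defined in Section 3. Always $\beta=O(n)$, and $\beta=0$ for Directed-PSCA. Logarithms are binary.

**Theorem 1.** For every integer $r$ with $1\le r\le k$, PSCA and Directed-PSCA can be solved deterministically in time
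$$2^{O(k\log(2r)/\sqrt r)}\,(k+\beta)^{O(\sqrt r)}\,n^{O(1)} .$$
All implied constants are absolute.

**Corollary 2.**

- (a) For every $0<\varepsilon\le1$, PSCA can be solved in time $(1+\varepsilon)^k\,n^{O(\varepsilon^{-1}\log(2/\varepsilon))}$.
- (b) If $g=k/\log n\ge2$, PSCA can be solved in time $n^{O(\sqrt{g\log g})}\le 2^{O(\sqrt{k\log k\log n})}$.
- (c) Directed-PSCA can be solved in time $2^{O(\sqrt k\log k)}n^{O(1)}$. So can PSCA when $\beta\le k^{O(1)}$.

In the notation of (b), the bound of [1] is $n^{O(g)}$. Thus we improve it throughout the range where it is superpolynomial.

**Theorem 3.** Directed-PSCA is NP-complete, even on acyclic inputs. Under ETH it has no $2^{o(\sqrt k)}n^{O(1)}$ algorithm.

This refutes the conjecture of [1] unless P = NP. For PSCA with unrestricted $\beta$, we do not obtain $2^{o(k)}n^{O(1)}$ with an absolute exponent of $n$. That question remains open.

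**Method and credit.** We replace strong connectivity by the feasibility of a single flow, so that a solution is certified by a tree. We cut this tree into $O(r)$ pieces, list a small family containing every piece, and assemble the pieces by separator recursion.

Section 3 adapts the face classification and shifting arguments of [1]. Section 4 uses the splitting-off argument of [2]. Section 6 is a version of the Voronoi separator method of Marx and Pilipczuk [3]. Cutting a tree into pieces to lower an exponential base is familiar from Steiner tree algorithms [4].

## 2. Strong connectivity as one flow

Input digraphs have no loops. *Strong* means strongly connected, and $u\leadsto v$ denotes reachability in $D$. Assume $D$ is not strong. Choose one *terminal* in each source component and each sink component, and let $\tau\ge2$ be their number. Each such component needs an end of a new arc, so we reject unless $\tau\le2k$.

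We use mixed graphs, whose *edges* are arcs and undirected *links*. A set of edges *routes* an integer vector $d$ if it carries an uncapacitated flow with net outflow $d(v)$ at each vertex $v$. Links may be used in either direction.

An inclusion-minimal set routing $d$ is a forest, because flow can be pushed around any undirected cycle until an edge empties. The flow on this forest is integral, nowhere zero, and bounded by the total supply.

**Lemma 4.** In polynomial time one can compute an integer vector $b$, supported on the terminals and of total supply at most $\tau^2$, such that:

1. $b(v)\equiv1\pmod\tau$ for every terminal $v$;
2. a graph obtained by adding edges to $D$ is strong if and only if it routes $b$.

*Proof.* Join a source terminal $s$ to a sink terminal $t$ whenever $s\leadsto t$. For each vertex $v$, the pairs with $s\leadsto v\leadsto t$ form a nonempty complete bipartite subgraph. The subgraphs for the two ends of an arc share a pair. Since $D$ is connected, so is this bipartite graph.

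Take a spanning tree of it. Let $b_0$ be the tree degree at sink terminals and minus the tree degree at source terminals. Put $b=\tau b_0+1$ on the terminals, and then subtract $\tau$ at one terminal. This vector sums to zero, satisfies (1), and has total supply at most $\tau^2$.

A strong graph routes every zero-sum vector. If the augmented graph is not strong, some nonempty proper vertex set $Z$ cannot be left. It contains a sink terminal and misses a source terminal, so some tree edge has exactly one end in $Z$. For every such edge, that end is the sink. Hence $b_0(Z)\ge1$ and $b(Z)\ge\tau+1-\tau>0$. So $b$ cannot be routed. ∎

A *corner* is an occurrence of a vertex on the boundary walk of a face. A *chord* is a link drawn in a face between two corners with distinct vertices. Draw the chords of each face as straight chords of a disk. Two chords then *cross* exactly when their four corners are distinct and alternate, and they cross only once.

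In PSCA a chord is *legal* if its end vertices are nonadjacent in $D$. In Directed-PSCA every chord is legal. A set $X$ of pairwise noncrossing legal chords is *feasible* if $D+X$ routes $b$.

Forgetting the directions of a solution gives a feasible set. Conversely, let $X$ be a minimum feasible set, and take a minimal forest in $D+X$ routing $b$. It contains all of $X$, so no two chords join the same pair of vertices. Orient each chord along its flow. No oriented chord duplicates an arc of $D$, since it would be redundant. By Lemma 4 we obtain a solution.

It therefore suffices to find a feasible set of size at most $k$. The forest has fewer than $n$ edges, so we may assume $k\le n$.

## 3. Candidate chords

Traverse the boundary of a face $F$. For each arc joining different strong components, record whether it is traversed forwards or backwards. Let $a(F)$ be the number of changes in this cyclic sequence.

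If $a(F)=0$, then $V(F)$ lies in one strong component and chords in $F$ are useless. Call $F$ *simple* if $a(F)=2$ and *alternating* if $a(F)\ge4$.

Cutting the boundary once at each change partitions its corners into $a(F)$ *runs*. A run, read in the appropriate direction, is a sequence of consecutive corners whose vertices satisfy $v_1\leadsto v_2\leadsto\cdots$.

A simple face has corners $s_F,t_F$ with $s_F\leadsto v\leadsto t_F$ for all $v\in V(F)$. It is *open* if these corners can be chosen so that the chord $s_Ft_F$ is legal, and we then fix such a choice. Otherwise it is *blocked*.

The next two lemmas are essentially from [1]. We include proofs.

**Lemma 5.** The alternating faces have at most $8k$ runs in total.

*Proof.* Contract a spanning tree of each strong component. This changes no $a(F)$. Then delete the loops one at a time.

A deletion merges two faces with values $a_1,a_2$ into one with value at least $\max(a_1,a_2,a_1+a_2-2)$. So $\sum_F\max(a(F)-2,0)$ does not decrease.

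We reach a connected plane acyclic multigraph with $\nu$ vertices, $e$ arcs and $\varphi$ faces, all with $a(F)\ge2$. Each nonterminal vertex has at least two corners that are not changes. By Euler's formula,
$$\sum_F(a(F)-2)\le 2e-2(\nu-\tau)-2\varphi=2\tau-4 .$$
Finally, $a\le2(a-2)$ for $a\ge4$. ∎

**Lemma 6.** A minimum feasible set $X$ has at most three chords in each simple face $F$.

*Proof.* Suppose $X$ uses $F$, and remove its chords in $F$ from $D+X$. Every sink component of the remaining graph meets $F$, and hence contains $t_F$. So there is one sink component $T$ and, similarly, one source component $S\ne T$. Any path from $T$ to $S$ restores strong connectivity.

Among the removed chords are $tw$ and $sw'$ with $t\in T$ and $s\in S$. If $ts$ is legal, it suffices. Otherwise we are in PSCA and $t,s$ are adjacent, so $w\ne s$ and $w'\ne t$.

If $ws$ or $tw'$ is legal, two chords suffice. Otherwise both pairs are adjacent, so $w\ne w'$. If $ww'$ is legal, the three noncrossing chords $tw,ww',w's$ suffice.

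In the remaining case $t,s,w,w'$ form a 4-cycle of $D$. Its diagonals $tw$ and $sw'$ are drawn disjointly on the same side of it, which is impossible. ∎

A *ray* is a run read in either direction. Let $\rho=(v_1,v_2,\dots)$ be a ray of a face $F$. Position $i$ is *flat* if $i\ge4$ and $v_{i-3},\dots,v_i$ are distinct and have a common neighbour in $V(F)$.

Starting at a position, repeatedly subtract 2 until the position is not flat. If this takes $h$ steps and ends at the $j$-th non-flat position of $\rho$, the starting corner has *address* $(\rho,j,h)$. An address determines its corner.

**Lemma 7.** If a feasible set exists, there is a minimum one in which each used corner can be assigned to one of its two rays so that its address $(\rho,j,h)$ satisfies:

1. $j\le34q$, where $q$ is the number of chord ends on the run;
2. all $h+1$ corners visited in computing the address are used and assigned to $\rho$.

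*Proof.* Consider a minimum feasible set together with a flow routing $b$. The *excess* of a used corner is the flow arriving there by chords minus the flow leaving there by chords. Assign corners of nonnegative excess to the forward ray, along which $v_i\leadsto v_{i+1}$. Assign the others to the backward ray.

Choose the set and the flow to minimize first the number of used corners, and then the sum of their positions in their assigned rays. The *partners* of a corner are the vertices at the other ends of its chords.

A *move* reattaches all chord ends at a used corner $c$ to an earlier corner $c'$ of its assigned ray, with no used corner strictly between them. This creates no crossing. It also preserves routing with the same chord flows, because the excess can be sent between $c'$ and $c$ in $D$.

Call the move *obstructed* if we are in PSCA and some partner of $c$ is adjacent to the vertex of $c'$ but lies in a different strong component from it. After an unobstructed move, delete duplicates and chords with both ends in one strong component. The result is feasible and contradicts our extremal choice. Hence **every move is obstructed**.

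In Directed-PSCA there are therefore no moves. All used corners have position 1, and we are done. Consider PSCA.

*Forward corners precede backward corners on each run.* Otherwise there are consecutive used corners $c,c'$, with vertices $v,v'$, each of which can move to the other. The obstructions give a partner $u$ of $c$ adjacent to $v'$ and a partner $u'$ of $c'$ adjacent to $v$.

By legality these four vertices are distinct. The two chords do not cross, so their corners occur in cyclic order $u,v,v',u'$. Then $uv'$ and $vu'$ are disjoint edges outside $F$ with alternating ends on $F$, contradicting planarity.

Now fix either ray, and let $p$ be the last position assigned to it. Every used position up to $p$ is assigned to this ray. Obstruction gives:

> (∗) For every $i<p$, the first used corner after position $i$ has a partner $u_i$ that is adjacent to $v_i$ and lies outside the strong component of $v_i$.

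*The vertices $v_1,\dots,v_p$ are distinct.* Suppose $v_i=v_{i'}$ with $i<i'\le p$. Then $i'\ge i+2$, and $v_i,\dots,v_{i'}$ lie in one strong component. A curve in $F$ joining the two corners is a closed curve meeting $D$ only at $v_i$. It shows that all neighbours of $v_{i+1}$ in $V(F)$ are among $v_i,\dots,v_{i'}$. This contradicts (∗).

*Proof of (1).* Let $U=\{u_i:i<p\}$, so $|U|\le q$. Call $i\le p-2$ a *break* if $u_i\ne u_{i+1}$. At most $2q$ breaks have $v_i$ or $v_{i+1}$ in $U$.

For the other breaks of a fixed parity, the paths $u_iv_iv_{i+1}u_{i+1}$ form a subdivision of a loopless multigraph on $U$. This subdivision lies in the outerplanar graph $D[V(F)]$. The multigraph therefore has at most $2q$ adjacent pairs. Its multiplicities are at most 2, since an outerplanar graph contains no subdivision of $K_{2,3}$.

So there are at most $2q+2\cdot4q=10q$ breaks. A position $i$ with $4\le i<p$ is flat unless one of $i-3,i-2,i-1$ is a break. Thus at most $30q+4\le34q$ positions up to $p$ are not flat.

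*Proof of (2).* Let $i\le p$ be used and flat, with common neighbour $u$. It suffices to show that position $i-2$ is used.

Fix $l\in\{i-2,i-1\}$. The path $v_{l-1}v_lv_{l+1}$ and its three edges to $u$ divide the sphere into two triangles and a quadrilateral. The face $F$ lies in the quadrilateral, because it touches all four vertices. Corner $l$ of $F$ is bounded by the two path edges, so it is the whole angle of the quadrilateral at $v_l$.

Hence $v_l$ has only one corner in $F$, and its only neighbours in $V(F)$ are $v_{l-1},v_{l+1},u$. In particular $u_{i-1}\in\{v_{i-2},v_i,u\}$. It is a partner of position $i$, so legality forces $u_{i-1}=v_{i-2}$. The unique corner of this vertex in $F$ is therefore used. ∎

Define two sets of *candidates*, omitting chords with both ends in one strong component.

- $L_0$ contains the chord $s_Ft_F$ of every open face. It also contains the legal chords of blocked faces whose corners both have an address with $j\le204$ and $h\le5$.
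- $L_1$ contains the legal chords of alternating faces whose corners both have an address with $j\le68k$ and $h\le2k$.

Each member of $L_0$ crosses $O(1)$ candidates, none of them in $L_1$. By Lemma 5, the members of $L_1$ have $O(k^3)$ distinct ends.

For the analysis, assume we have a yes-instance. Take the set from Lemma 7, and in each used open face replace its chords by $s_Ft_F$. This chord makes all of $V(F)$ mutually reachable. By Lemmas 6 and 7 we obtain a minimum feasible set $X\subseteq L_0\cup L_1$. Fix $X_1=X\cap L_1$.

From now on put
$$\ell=\lceil k/r\rceil,\qquad \lambda=\ell\log(2k/\ell).$$

**Lemma 8.** In time $2^{O(\lambda)}n^{O(1)}$, without knowing $X_1$, one can list a family $\mathcal A$ of $2^{O(\lambda)}$ noncrossing subsets of $L_1$ that includes every subset of $X_1$ of size at most $\ell$.

*Proof.* Number the at most $16k$ rays of alternating faces. Given such a subset, sort the addresses of its at most $2\ell$ corners lexicographically. Record the first address as it is. Encode each later address by three nonnegative integers:

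- the increase in $\rho$;
- the increase in $j$ if $\rho$ is unchanged, and $j$ otherwise;
- the increase in $h$ if $(\rho,j)$ is unchanged, and $h$ otherwise.

The first coordinates sum to at most $16k$. By Lemma 7(1), the second coordinates sum to at most $2\cdot34\cdot2k$. By Lemma 7(2), the third coordinates sum to at most the number of corners used by $X_1$, which is at most $2k$.

The number of codes is therefore at most $(2\ell+1)\binom{154k+6\ell}{6\ell}=2^{O(\lambda)}$. For each decoded corner set, list its noncrossing sets of candidates. These are subgraphs of triangulations of a polygon with at most $2\ell$ vertices, so there are $2^{O(\ell)}$ of them. ∎

## 4. A network of size polynomial in $k+\beta$

**Reducing the candidates.** Call the candidates in open faces *open chords*. They cross no other candidate. Let $W$ consist of the terminals and the ends of all other candidates, so $|W|=O(k^3+\beta)$.

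For each ordered pair in $W$, consider paths consisting of arcs of $D$ and at most $k$ open chords. If there is one, fix one with the fewest open chords. Delete from $L_0$ all open chords that lie on no fixed path.

We claim that $X_1\cup L_0$ still contains a feasible set of size at most $k$. We use Mader's directed splitting theorem, in the form quoted in [2]:

> Let $v$ have equal in- and out-degree in a strong loopless multidigraph on at least three vertices. The arcs entering and leaving $v$ can be paired so that replacing each pair $xv,vy$ by $xy$ and deleting $v$ leaves a strong multidigraph.

Orient $X$ so that $D+X$ is strong. For each arc $uv$ of $D+X$, add fresh copies of two paths of $D$: one from a source terminal to $u$, and one from $v$ to a sink terminal. Every nonterminal now has equal in- and out-degree.

Split off all vertices outside $W$, discarding loops. We obtain a strong multidigraph on $W$. Its arcs represent walks with no internal vertex in $W$, and these walks use each chord at most once in total.

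A walk containing a non-open chord consists of that chord alone. Replace every other walk by the fixed path with the same ends. The terminals remain mutually reachable using at most $k$ noncrossing chords. This proves the claim.

**Reducing the arcs.** Call the terminals and the ends of remaining candidates *important*. Whether a candidate set routes $b$ together with $D$ depends only on reachability in $D$ between important vertices.

Contract a spanning tree of each strong component and delete the loops. The candidates remain curves with the same crossings. Give the arcs distinct powers of two as lengths. Keep only the important vertices and the unique shortest paths between them.

By acyclicity and uniqueness, two of these paths intersect in a common subpath or not at all. An unimportant vertex of in-degree or out-degree at least two must be an end of such an intersection. Suppress all other unimportant vertices. Only polynomially many vertices and arcs in $k+\beta$ remain.

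**Reducing the degrees.** Replace each vertex by a small directed cycle of length at least three. Attach its incident edges at distinct vertices, in their cyclic order, and place its value of $b$ on one vertex of the cycle.

Call the resulting mixed graph $\mathcal N$. Its links are the remaining candidates. Each vertex meets at most three edges and at most one link. A noncrossing set of links is feasible exactly when it routes $b$ together with the arcs of $\mathcal N$.

Finally, place a vertex at every crossing of links, forget directions, and extend to a plane triangulation $G$. The extra vertices and edges of $G$ cannot be used for routing. Let $N=(2k+\beta)^{O(1)}$ bound both $k$ and the size of $G$. This whole section takes polynomial time.

The *footprint* of a subtree of $\mathcal N$ is the set of vertices of $G$ lying on it. Footprints are connected in $G$. Two subtrees have disjoint footprints exactly when they are vertex-disjoint and no link of one crosses a link of the other.

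## 5. Listing the pieces of an optimal tree

Number the edges of $\mathcal N$ as $e_1,\dots,e_M$. Give $e_i$ weight $2^i$, plus $2^{M+1}$ if it is a link. Distinct edge sets have distinct weights, and a set with fewer links is lighter.

Let $H$ be the lightest edge set that routes $b$ and whose links form a noncrossing subset of $X_1\cup L_0$. It is a forest with at most $k$ links, and it contains every terminal. Its flow $f$ takes integer values between $1$ and $\tau^2$.

Every component of $H$ contains a terminal, and $b$ sums to zero on it. By Lemma 4(1), it contains all $\tau$ terminals. Thus **$H$ is a tree**.

**Lemma 9.** Deleting some arcs splits $H$ into at most $m=1+30r$ subtrees, called *pieces*. Each piece has at most $\ell$ links and $\ell+1$ terminals, and meets at most four deleted arcs.

*Proof.* Contract the links. They form a matching, so the resulting tree has maximum degree at most four. Give each node a load equal to its number of links and terminals. The total load is at most $3k$.

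Root the tree. Repeatedly mark a lowest node whose remaining subtree has load at least $\ell$, and set that subtree aside. This marks at most $3k/\ell\le3r$ nodes. Closing the marked set under lowest common ancestors at most doubles it.

Every component of the unmarked nodes now has load less than $\ell$ and at most two marked neighbours. Take these components and the individual marked nodes as pieces, and undo the contractions. ∎

The next lemma is a standard application of universal hashing [5]. We use polynomial-size families of maps into a set of size $a$ in which any two elements collide with probability at most $1/a$.

**Lemma 10.** Let $k\le q=O(k)$. In time $2^{O(\lambda)}N^{O(1)}$ one can list a family $\mathcal R$ of subsets of $L_0$ with the following property. For all disjoint $P,Q\subseteq L_0$ with $|P|\le\ell$ and $|Q|\le q$, some member contains $P$ and avoids $Q$.

*Proof.* We enumerate all outcomes of the following choices. First choose a hash map from $L_0$ into a set of size $(\ell+q)^2$. Some choice is injective on $P\cup Q$, so we may work in this smaller universe.

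In round $i=0,\dots,\lfloor\log\ell\rfloor$, choose a hash map into a set of size $2q$, and choose at most $\ell/2^i$ hash values. Add their preimages to the set being built.

An element of $P$ collides with some element of $Q$ with probability at most $1/2$. So some choice covers at least half of the still uncovered elements of $P$ while avoiding $Q$. After the last round, all of $P$ is covered.

The logarithm of the number of outcomes is
$$O(\log N)+\sum_i O\Big(\log(2k)+\frac{\ell}{2^i}\log\frac{2^{i+1}k}{\ell}\Big)=O(\log N+\lambda).$$
Here $\log(2\ell)\log(2k)=O(\lambda)$, because $\log(2k)=\log\ell+\log(2k/\ell)$. ∎

We also use the send-and-split algorithm of Erickson, Monma and Veinott [6] for uncapacitated concave-cost flows, in the special case of fixed charges:

> If $d$ has $p$ nonzero entries and the edge weights are positive, a lightest edge set routing $d$ can be found in time $3^p$ times a polynomial in the input length.

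To apply it, represent each link by two opposite arcs. An optimum never uses both.

**Lemma 11.** In time $2^{O(\lambda)}n^{O(1)}$ one can list $2^{O(\lambda)}N^{O(1)}$ subtrees of $\mathcal N$, called *tiles*, such that the links of each tile are noncrossing and every piece is a tile.

*Proof.* Apply Lemma 10 with $q=O(k)$ large enough to bound the number of members of $L_0$ crossed by any $k$ candidates. From each $R\in\mathcal R$, delete every link that crosses another link of $R$.

Enumerate $A\in\mathcal A$, $R\in\mathcal R$, and all zero-sum integer vectors $d$ of the following form:

- $d$ agrees with $b$ on a set of at most $\ell+1$ terminals;
- $d$ has absolute value at most $3\tau^2$ on at most four other vertices;
- $d$ vanishes elsewhere.

For each triple, compute the lightest edge set routing $d$ whose links lie in $A\cup R$. Keep it if it is a tree. Also keep all one-vertex trees.

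There are $2^{O(\lambda)}N^{O(1)}$ triples, and each takes time $3^{\ell+5}N^{O(1)}$. Each set $A\cup R$ is noncrossing.

Let $C$ be the edge set of a piece with at least one edge. The net outflow $d$ of $f|_C$ has the required form, and $A=C\cap L_1$ belongs to $\mathcal A$.

Let $P=C\cap L_0$, and let $Q$ consist of the members of $L_0$ that cross a link of $H$. Choose $R$ containing $P$ and avoiding $Q$. The deletion step preserves $P$, since every link crossing a member of $P$ is in $Q$.

Let $C'$ be the set computed for this triple. It is no heavier than $C$. The set $(H\setminus C)\cup C'$ routes $b$, by adding the two flows. Its links lie in $X_1\cup L_0$. They are noncrossing, because $A\subseteq H$ and $R$ is noncrossing and avoids $Q$.

By the choice of $H$, the set $C'$ is no lighter than $C$. Distinct sets have distinct weights, so $C'=C$. ∎

## 6. Assembling the tiles

Fix a spanning tree $T$ of $G$. It has at most $N^2$ paths.

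**Lemma 12.** There is an absolute constant $c$ with the following property. Let $O_1,\dots,O_j$ be disjoint nonempty connected vertex sets of $G$. Then there is a set $Z$, the union of at most $c\sqrt j$ of these sets and at most $c\sqrt j$ paths of $T$, such that:

- $Z$ avoids all the other sets $O_i$;
- each component of $G-Z$ contains at most $j/2$ of the sets.

*Proof.* Root $T$ in $O_1$. Form a forest $\Phi$ from a spanning tree of each $G[O_i]$ and the parent edge in $T$ of every vertex outside $\bigcup_i O_i$. It has $j$ components, each containing one $O_i$.

Let $J$ be the graph whose nodes are the triangular faces of $G$, adjacent when they share an edge outside $\Phi$. It is planar, and it is connected because $\Phi$ is a forest. Euler's formula gives $|E(J)|-|V(J)|=j-2$.

Repeatedly deleting leaves and suppressing nodes of degree two reduces $J$ to $O(j)$ nodes. A planar graph on $O(j)$ nodes has treewidth $O(\sqrt j)$, so the same bound holds for $J$.

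Assign each $O_i$ to a triangle incident with one of its vertices. By the balanced separator property of tree decompositions, there is a set $S$ of $O(\sqrt j)$ triangles such that each component of $J-S$ receives at most $j/2$ assignments. Let $Y$ be the set of vertices of these triangles.

For each $y\in Y$, follow $T$ towards the root until first meeting some $O_i$. Put this path and that $O_i$ into $Z$. Then $Z$ has the required form and avoids the other sets. Moreover, $Z$ contains every path of $\Phi$ with both ends in $Y$.

Consider a component $K$ of $J-S$. Let $\partial K$ consist of the edges of $G$ incident with exactly one triangle of $K$. All degrees in $\partial K$ are even.

An edge of $\partial K$ outside $\Phi$ borders a triangle of $S$, so both its ends are in $Y$. Consequently every leaf of the forest $\partial K\cap\Phi$ is in $Y$. It follows that all vertices of $\partial K$ lie in $Z$.

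So the triangles around any vertex outside $Z$ all belong to one component of $J-S$. Adjacent vertices share a triangle. Hence this component is the same throughout each component of $G-Z$, which proves the balance condition. ∎

We now define a procedure $\mathrm{Solve}(U,d,j)$, where $U\subseteq V(G)$ and $d$ is supported in $U$. If $d=0$, return the empty set. Otherwise, if $j=0$, fail. Otherwise try every choice of:

- at most $c\sqrt j$ tiles with pairwise disjoint footprints contained in $U$;
- at most $c\sqrt j$ paths of $T$;
- at most $4c\sqrt j$ arcs of $\mathcal N$ with both ends in $U$, each with a flow value in $\{1,\dots,\tau^2\}$.

For each choice, proceed as follows.

1. Let $Z$ be the union of the chosen footprints and paths. Let $d'$ be $d$ minus the net outflow of the chosen arc flows.
2. Discard the choice unless each chosen tile routes the restriction of $d'$ to its footprint and $d'$ vanishes on the rest of $Z$.
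3. For every component $K$ of $G[U\setminus Z]$, call $\mathrm{Solve}(K,d'|_K,\lfloor j/2\rfloor)$.
4. If all calls succeed, form the union of their answers and the links of the chosen tiles.

Return a smallest set so formed, or fail if there is none.

**Soundness.** By induction, a returned set consists of noncrossing links whose vertices in $G$ all lie in $U$, and it routes $d$ together with the arcs of $\mathcal N$. Indeed, the chosen footprints and the components are pairwise disjoint, and the corresponding flows, together with the chosen arc flows, have net outflow $d$.

**Completeness.** Let $\mathcal C$ be a family of at most $j$ pieces with footprints in $U$. Let $d$ be the net outflow of $f$ restricted to the edges of $H$ inside or between these pieces. We show by induction on $j$ that the procedure succeeds and returns no more links than $\mathcal C$ contains.

This is clear if $d=0$. Otherwise apply Lemma 12 to the footprints of $\mathcal C$, and choose the pieces and paths it provides. The pieces are tiles by Lemma 11.

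Also choose, with its flow value, every arc of $H$ joining a chosen piece to another piece of $\mathcal C$. By Lemma 9 there are at most $4c\sqrt j$ such arcs. This choice passes step 2.

Every remaining piece lies in one component $K$ of $G[U\setminus Z]$, and remaining pieces joined by an arc lie in the same component. Each $K$ contains at most $j/2$ pieces, and $d'|_K$ is exactly the vector associated with them. The induction hypothesis completes the argument.

*Proof of Theorem 1.* Run $\mathrm{Solve}(V(G),b,m)$ and accept if it returns at most $k$ links. Soundness and completeness show that the answer is correct.

A call with parameter $j$ takes time $B^{O(\sqrt j)}$ outside its recursive calls and makes at most that many calls, where $B=2^{O(\lambda)}N^{O(1)}$. Since $j$ halves at each level, the total time is $B^{O(\sqrt m)}$.

We have $m=O(r)$ and $\lambda\le(2k/r)\log(2r)$. Adding the preprocessing time gives the stated bound. ∎

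*Proof of Corollary 2.* Recall that $k+\beta=O(n)$.

For (a), take $r=\lceil C\varepsilon^{-2}\log^2(2/\varepsilon)\rceil$ for a sufficiently large absolute constant $C$. If this exceeds $k$, take $r=k$ instead, which costs $n^{O(\sqrt k)}$ and is within the claimed bound.

For (b), take $r=\lceil g\log g\rceil$. This is at most $k$ because $g\le k\le n$.

For (c), take $r=k$. ∎

## 7. Directed-PSCA is NP-complete

Membership in NP is clear. We reduce from Planar 3-SAT in Lichtenstein's form [7], where the variable–clause incidence graph remains planar after adding a cycle through all variables. This problem is NP-complete. Lichtenstein's reduction has quadratic size, so under ETH and by sparsification [8], formulas of length $\mu$ cannot be decided in time $2^{o(\sqrt\mu)}$.

**The skeleton.** Take a plane drawing of the formula graph, including the variable cycle. Replace each variable $x$ by a circle carrying terminals that are alternately designated sources and sinks. Reserve a separate stretch of six terminals for each edge incident with $x$.

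There are two perfect matchings between consecutive terminals of the circle. In the *true* matching, each source is paired with its clockwise successor. In the *false* matching, it is paired with its counterclockwise successor.

For each occurrence of $x$ in a clause $c$, choose five consecutive terminals in the corresponding stretch:
$$s',\ t',\ s,\ t,\ s''.$$
Here $s',s,s''$ are sources. List them counterclockwise for a positive occurrence and clockwise for a negative one.

Call $s,t$ *literal terminals*, and call the pair $t',s$ a *gap*. All non-literal terminals are *ordinary*. If the literal is false, $t$ is matched to $s$. If it is true, $t'$ is matched to $s$ and $t$ to $s''$.

Add the following arcs.

1. Between consecutive terminals that do not form a gap, draw two parallel source-to-sink arcs bounding a face.
2. Put a hub $h_x$ inside each circle. Add an arc to it from every ordinary source of the circle, and from it to every ordinary sink.
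3. For each occurrence, add $s'\to c$, $s\to c$ and $c\to t$, side by side along the incidence edge.
4. For each edge $xy$ of the variable cycle, use its reserved stretches to add an arc from a source of $x$ to a sink of $y$, and an arc from a source of $y$ to a sink of $x$. The stretches alternate, so these two arcs can be chosen not to cross.

The skeleton is connected, plane and acyclic. Its sources and sinks are exactly the terminals, and every terminal has degree at least three. Each gap lies in its own face, with boundary $t',s',c,s,t,s'',h_x$.

Mark the corners of $t'$ and $s$ in each gap face. Also mark both corners of each two-sided face from step 1. Every terminal has a marked corner.

**Hiding the other corners.** Subdivide every arc twice. For each unmarked corner at a terminal $v$, join the two neighbours of $v$ bounding that corner by an arc directed clockwise around $v$. This encloses the corner in a triangle containing no other terminal. Call the result $D$.

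The new arcs around a terminal form paths, since some corner there is marked. The set of neighbours of a source can be entered only from that source. The set of neighbours of a sink can be left only towards that sink.

Therefore $D$ is an acyclic oriented graph with the same sources and sinks as the skeleton, and reachability between skeleton vertices is unchanged. A source and a sink share a face of $D$ exactly when they are consecutive on a circle. Every face contains at most two terminals.

Let $k$ be the number of sinks, which equals the number of sources. Each sink needs a new outgoing arc and each source needs a new incoming arc. So every solution of size at most $k$ is a perfect matching directed from sinks to sources.

On each circle this matching is the true or the false one, so it encodes an assignment. Conversely, the matching of any assignment can be added without crossings.

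**An unsatisfied clause prevents strong connectivity.** Suppose all literals of $c$ are false. In the augmented skeleton, no arc leaves the set consisting of $c$ and its literal terminals. So the augmented skeleton is not strong, and neither is the augmented $D$.

**A satisfying assignment gives strong connectivity.** A matched pair of ordinary terminals lies on a directed cycle through its hub. Each true literal gives the directed cycle
$$h_x\to t'\to s\to c\to t\to s''\to h_x .$$
Hence every ordinary terminal lies in the strong component of its hub. Step 4 then puts all hubs in one strong component.

Each clause has a true literal, so this component contains every clause vertex, as well as the terminals of all true literals. A false literal lies on the cycle $s\to c\to t\to s$, so its terminals are in the component too. Finally, each subdivision vertex lies on a directed path between skeleton vertices. Thus the augmented $D$ is strong.

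The formula is therefore satisfiable if and only if $(D,k)$ is a yes-instance. Both $n$ and $k$ are linear in the length of the formula. This proves Theorem 3. ∎

The added arcs join nonadjacent vertices, so the reduction also works for PSCA, with $k=\Theta(n)$. In that range, Corollary 2(b) is likewise optimal under ETH up to a logarithmic factor in the exponent.
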